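# A short proof of the Lagarias–Richman classification for negative dilated floor functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Richman determined all negative $\alpha,\beta$ such that $\lfloor\alpha\lfloor\beta x\rfloor\rfloor\ge\lfloor\beta\lfloor\alpha x\rfloor\rfloor$ for every real $x$. We prove their theorem in four short steps, using only fractional parts and Euclid's algorithm. The same computations give their classification for positive dilations, and a list of the sporadic solutions without repetitions.

## 1. Introduction

Consider the inequality

$$
\lfloor\alpha\lfloor\beta x\rfloor\rfloor\ \ge\ \lfloor\beta\lfloor\alpha x\rfloor\rfloor\qquad\text{for all }x\in\mathbb R. \tag{1}
$$

**Theorem** (Lagarias–Richman [2, Theorem 1.1]). *Let $\alpha,\beta<0$. Then (1) holds if and only if at least one of the following conditions holds.*

* **(i)** *There are integers $m\ge0$, $n\ge1$ with $m\alpha\beta-n\beta=-\alpha$.*
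* **(ii)** *There are coprime integers $p,q\ge1$ with $\alpha=-q/p$ and $-1/p\le\beta<0$.*
* **(iii\*)** *There are coprime integers $p,q\ge1$ and integers $m\ge0$, $n\ge1$, $r\ge1$ with*
$$
\alpha=-\frac qp,\qquad \beta=-\frac1p\left(1+\frac1r\left(\frac mp+\frac nq-1\right)\right)^{-1}.
$$

### Previous work

Lagarias, Murayama and Richman [3] determined when equality holds in (1) for all $x$. Lagarias and Richman then classified the solutions of (1), for positive and mixed signs in [1] and for negative signs in [2]. Bényi and Ćurgus [4] study the ranges of related functions. I know of no proof of the Theorem other than the one in [2].

That proof passes through three reformulations of (1), in terms of strict rounding functions, planar lattices, and cyclic subgroups of a torus. It then has three parts.

* Sufficiency is obtained from linear and linear fractional symmetries of the solution set.
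* Necessity at irrational points uses the closed subgroup theorem for Lie groups and a case analysis of the closed subgroups of $\mathbb R^2/\mathbb Z^2$.
* Necessity at rational points is reduced, by lattice rescaling lemmas, to the positive classification in [1]. That classification in turn uses the two-generator Frobenius problem.

### What is new

The contribution of this note is the proof. We rewrite (1) as one inequality between fractional parts and check it directly for each family. For necessity, we write down the integers $m$ and $n$ explicitly.

No result of [1] or [2] is used. Nor do we need the symmetries, the rescaling lemmas, the Frobenius problem, the structure of torus subgroups, or Kronecker's theorem in two dimensions. The positive classification, which is an input to the proof in [2], becomes a by-product (Section 3).

Several ideas come from earlier work. The coordinates $u,v$ below are those of [2]. Criterion (C) is an arithmetic counterpart of the lattice criterion in [2, Proposition 4.4], and our choice of $r$ agrees with that in [2, Lemma 4.9]. Step 4 is an instance of a known principle: if the convergent denominators of $a$ multiply $v$ sufficiently close to integers, then $v\in\mathbb Za+\mathbb Z$. See Larcher [5] and Kraaikamp–Liardet [6]. We prove the instance we need.

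### Notation and background

Write $\{z\}=z-\lfloor z\rfloor$. **All congruences are modulo $1$.** Note that if $z\equiv w$ and $w\ge0$, then $\{z\}\le w$.

Besides Bézout's identity, we use one textbook fact.

> **(E)** If $a>0$ is irrational and $\varepsilon>0$, there are nonnegative integers $j,k,j',k'$ with $jk'-j'k=1$ such that $t=ja-k$ and $t'=k'-j'a$ both lie in $(0,\varepsilon)$.

To see this, start from $(j,k,j',k')=(1,0,0,1)$, so that $(t,t')=(a,1)$. Repeatedly subtract the smaller of $t,t'$ from the larger. Each step replaces one of the pairs $(j,k)$, $(j',k')$ by their sum, which preserves $jk'-j'k$. This is Euclid's algorithm. Since $a$ is irrational, it never terminates, and its remainders tend to $0$.

Taking multiples of $t$ in (E) shows that the multiples of an irrational number are dense modulo $1$.

## 2. Proof of the Theorem

Introduce the positive numbers

$$
a=-\alpha,\qquad u=-1/\beta,\qquad v=\alpha/\beta=au .
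$$

With the same ranges for $m,n,p,q,r$, conditions (i), (ii) and (iii\*) become, respectively,

$$
\begin{aligned}
&\text{(I)}&& v=ma+n;\\
&\text{(II)}&& a=q/p\quad\text{and}\quad u\ge p;\\
&\text{(III)}&& a=q/p\quad\text{and}\quad rv=(r-1)q+ma+n .
\end{aligned}
$$

### Step 1. A criterion

We claim that (1) is equivalent to

$$
\{jv\}<ut\qquad\text{whenever } j\in\mathbb Z,\quad t>0,\quad t\equiv ja. \tag{C}
$$

Fix $j\in\mathbb Z$. On the interval $(j+1)/\beta<x\le j/\beta$, the left side of (1) equals $\lfloor j\alpha\rfloor$. The right side is nondecreasing in $x$, being a composition of two nonincreasing functions. So on this interval it suffices to test $x=j/\beta$, where the right side equals

$$
\lfloor\beta\lfloor jv\rfloor\rfloor=\bigl\lfloor j\alpha+\{jv\}/u\bigr\rfloor .
$$

This is at most $\lfloor j\alpha\rfloor$ exactly when $\{jv\}<u\,(1-\{j\alpha\})$. Since $1-\{j\alpha\}$ is the least positive $t\equiv ja$, the claim follows.

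### Step 2. Sufficiency

Let $j\in\mathbb Z$, $t>0$ and $t\equiv ja$. If $a=q/p$, then $pt$ is a positive integer, so $pt\ge1$.

Under (I), we have $jv\equiv mt$ and $u=m+n/a>m$. Hence $\{jv\}\le mt<ut$.

Under (II), we have $\{jv\}<1\le pt\le ut$.

Under (III), the number $r\{jv\}$ is congruent to $mt$ and has integer part at most $r-1$. Also $ru=(r-1)p+m+n/a$. Hence

$$
r\{jv\}\ \le\ r-1+mt\ \le\ \bigl((r-1)p+m\bigr)t\ <\ rut .
$$

In each case (C) holds.

### Step 3. Necessity when $a$ is rational

Assume (C), and write $a=q/p$ in lowest terms. If $u\ge p$, then (II) holds, so suppose $u<p$.

The integers $j$ with $p\mid jq-1$ form a residue class modulo $p$. For each of them $ja\equiv 1/p$, so (C) gives

$$
\{jv\}<u/p<1 .
$$

The corresponding numbers $jv$ thus form an arithmetic progression, with difference $pv$, that is not dense modulo $1$. Hence $pv$ is rational. Let $r$ be its denominator in lowest terms.

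Modulo $1$, the progression consists of $r$ equally spaced points. We can therefore choose $j$ in our residue class so that $y=\{jv\}$ satisfies

$$
1-\frac1r\ \le\ y\ <\ \frac up=\frac vq .
$$

Define

$$
m=p\,(ry-r+1),\qquad n=r\,(v-qy).
$$

The two bounds on $y$ say that $m\ge0$ and $n>0$. Moreover,

$$
m\equiv j\cdot rpv,\qquad n\equiv\frac{1-jq}{p}\cdot rpv,
$$

so $m$ and $n$ are integers, because $rpv$ is one. Finally, $ma+n=rv-(r-1)q$. This is (III).

### Step 4. Necessity when $a$ is irrational

Assume (C). Given $\varepsilon>0$, take $j,k,j',k',t,t'$ as in (E), and note that $j't+jt'=1$. Since $t\equiv ja$ and $t'\equiv-j'a$, criterion (C) gives

$$
y:=\{jv\}<ut,\qquad y':=\{-j'v\}<ut' .
$$

Define

$$
m=j'y+jy'.
$$

Then $m\equiv j'jv-jj'v=0$, so $m$ is an integer, and $0\le m<u(j't+jt')=u$. Also $v=(jk'-j'k)v\equiv k'y+ky'$, so

$$
v-ma\ \equiv\ (k'-j'a)\,y-(ja-k)\,y'\ =\ t'y-ty' .
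$$

Both $t'y$ and $ty'$ lie in $[0,\varepsilon)$. Hence $v-ma$ is within $\varepsilon$ of an integer.

There are only finitely many integers $m$ in $[0,u)$, and $\varepsilon$ is arbitrary. So for one of them $n=v-ma$ is an integer. Since $n=a(u-m)>0$, condition (I) holds.

This completes the proof of the Theorem. ∎

## 3. By-products

Nothing in this section is needed for the proof above.

### The sporadic solutions

In Step 3, the assumption $u<p$ served only to show that $pv$ is rational. The same argument therefore shows that every solution with $\alpha,\beta$ both negative and rational satisfies (iii\*). This recovers [2, Theorem 6.1(b)].

The parametrization in (iii\*) is redundant. Listing without repetition the *sporadic* solutions, meaning those satisfying neither (i) nor (ii), is deferred in [2] to a separate paper. Step 3 gives such a list at once.

**Corollary.** *Fix coprime integers $p,q\ge1$. Let $G$ be the finite set of positive integers of the form $pq-mq-np$, with integers $m\ge0$ and $n\ge1$. The solutions of (1) with $\alpha=-q/p$ and $\beta<-1/p$ are exactly*

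$$
\beta=-\frac{q}{pq-g/r},\qquad g\in G,\quad r\ge1,\quad\gcd(g,r)=1,
$$

*and each occurs once. Such a solution is sporadic if and only if $r\ge2$.*

*Proof.* We have $pv=-q/\beta$. Condition (III) reads $pv=pq-g/r$, where $g=pq-mq-np$, and then $\beta<-1/p$ is equivalent to $g>0$. So all the listed values are solutions.

Conversely, Step 3 produces (III) with $r$ equal to the denominator of $pv$, which means that $\gcd(g,r)=1$. Distinct reduced fractions $g/r$ give distinct values of $\beta$.

None of these solutions satisfies (II). If $r=1$, then (III) is (I). If (I) holds, then $pv$ is an integer, so $r=1$. ∎

For example, if $\alpha=-3/2$, then $G=\{1,2,4\}$. The sporadic values of $\beta$ are $-3r/(6r-1)$ for $r\ge2$, together with $-3r/(6r-2)$ and $-3r/(6r-4)$ for odd $r\ge3$.

### Positive dilations

**Proposition** (Lagarias–Richman [1, Theorem 1.2]). *Let $\alpha,\beta>0$. Then (1) holds if and only if $m\alpha\beta+n\alpha=\beta$ for some integers $m,n\ge0$.*

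*Proof.* Now put $a=\beta$, $u=1/\alpha$ and $v=au$. The stated condition becomes $v=ma+n$ with $m,n\ge0$.

On the interval $j/\alpha\le x<(j+1)/\alpha$, the right side of (1) equals $\lfloor ja\rfloor$. The left side is least at $x=j/\alpha$, where it equals $\lfloor ja-\{jv\}/u\rfloor$. So (1) is equivalent to

$$
\{jv\}\le ut\qquad\text{whenever } j\in\mathbb Z,\quad t\ge0,\quad t\equiv ja. \tag{C+}
$$

If $v=ma+n$ with $m,n\ge0$, then $\{jv\}\le mt\le ut$, so (C+) holds.

Conversely, assume (C+). If $a$ is irrational, Step 4 applies with the weak bounds $y\le ut$ and $y'\le ut'$. It gives an integer $m\in[0,u]$ for which $n=v-ma$ is an integer, and $n=a(u-m)\ge0$.

If $a=q/p$ in lowest terms, taking $j=p$ and $t=0$ shows that $pv\in\mathbb Z$. Now choose $j$ with $p\mid jq-1$, so that $y=\{jv\}\le u/p=v/q$. As in Step 3 with $r=1$, the numbers $m=py$ and $n=v-qy$ are nonnegative integers, and $v=ma+n$. ∎

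Comparing the two criteria explains why the vertical segments (ii) and the sporadic points are special to negative dilations. Criterion (C+) allows $t=0$, which forces $pv$ to be an integer. Criterion (C) does not allow $t=0$, and the parameter $r$ of a sporadic solution is the denominator of $pv$.
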